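\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\act}{\rightharpoonup}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Hopf quotients of the Drinfeld double]{On the Hopf quotients of the Drinfeld double of a finite group scheme: a short proof}
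\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arreola and Gelaki classified the Hopf algebra quotients of the Drinfeld double $D(G)$ of a finite group scheme $G$ by triples $(K,H,B)$, consisting of two commuting normal subgroup schemes and a $G$-equivariant Hopf algebra map $B:\kk[H]\to\OO(K)$. We give a short proof, valid over any field, based on the fact that a finite dimensional Hopf algebra is self-injective. The classification needs no cocycles, no extension theory and no dimension count, and the presentation of the quotients as $\OO(K)^{\cop}\#^\tau_\sigma\kk[G/H]$ is read off afterwards. We also recover the tensor subcategories of $\Rep(D(G))$ and their centralizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group scheme over a field $\kk$, and let $\ZZ(G):=\Rep(D(G))$ be the braided tensor category of finite dimensional modules over its Drinfeld double. For $\kk$ algebraically closed of characteristic $0$, Naidu, Nikshych and Witherspoon \cite{NNW} used the $S$-matrix to parametrize the tensor subcategories of $\ZZ(G)$ by pairs of commuting normal subgroups with an invariant bicharacter. Galindo and Jones \cite{GJ} reproved this as a case of a theorem on equivariantizations of fusion categories, which they report was found earlier by Levin. Burciu \cite{Bu} has related results on cocentral abelian extensions. All of this concerns the semisimple case.

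Arreola and Gelaki \cite{AG} treated algebraically closed fields of any characteristic. Their main theorem \cite[Theorems 3.5 and 3.9]{AG} puts the Hopf quotients of $D(G)$ in bijection with the triples $(K,H,B)$, in which $K,H\subseteq G$ are commuting normal subgroup schemes and $B:\kk[H]\to\OO(K)$ is a $G$-equivariant Hopf algebra map. It also identifies each quotient with an extension $\OO(K)^{\cop}\#^\tau_\sigma\kk[G/H]$, and gives the quotient map $\theta$ and its kernel. Their proof, the only one we know for group schemes, starts from formulas for $\sigma$, $\tau$ and $\theta$. It checks by computation that $\theta$ respects the product and the coproduct, and finds $\ker\theta$ by comparing dimensions. It then applies the structure theory of Hopf algebra extensions \cite{AD,S} to an arbitrary quotient.

The purpose of this note is to prove the same theorem without these steps. We define the quotient attached to a triple by restricting functions to $K$ and imposing the relations $v=B(v)$, $v\in\kk[H]$. The result is visibly a Hopf algebra, with underlying space
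$$D(K,H,B)=\OO(K)\ot_{\kk[H]}\kk[G]$$
(Proposition \ref{construction}). Conversely, let $D$ be any Hopf quotient, and let $\OO(K)\subseteq D$ be the image of $\OO(G)$. Self-injectivity provides an $\OO(K)$-linear retraction $\lambda:D\to\OO(K)$, and we use it twice (Theorem \ref{classification}). First, $\lambda$ commutes with $\kk[H]$, which forces $\kk[H]$ to map into $\OO(K)$ and so produces $B$. Second, $\lambda$ makes the evaluation map
$$\Hom_{\OO(G)}(D,Y)\ot D\to Y,\qquad Y=D(K,H,B),$$
surjective, which shows that $D$ has no further relations. A section of $\kk[G]\to\kk[G/H]$ is chosen only after this, because $\sigma$ and $\tau$ are defined in terms of one. The explicit formulas are then images of identities in $D(G)$ (Theorem \ref{formulas}). One of them corrects the antipode stated in \cite{AG}; see Example \ref{antipode}.

The second main result of \cite{AG} describes the tensor subcategories of $\ZZ(G)$ and their centralizers. We obtain it in Theorems \ref{subcategories} and \ref{centralizer}, without the Frobenius--Perron dimension formula of \cite{Sh} that is used in \cite{AG}. We do not revisit the description of simple and projective objects given there.

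\begin{remark}
Several ingredients have earlier sources. The way $K$ and $H$ are attached to a subcategory, and the condition that $H$ act through $B$, come from \cite[\S3]{NNW}. The relations that we take as a definition are the generators of $\ker\theta$ found in \cite{AG}, and Hopf quotients are constructed as pushouts in \cite{AnG}. Lemma \ref{key} is a non-semisimple counterpart of the criterion for full faithfulness in \cite[\S4]{GJ}. The two uses of $\lambda$ are the classical arguments that a module with a free summand of rank one has the double centralizer property and is a generator \cite[\S17]{AF}. Our contribution is to observe that these arguments suffice for the classification. \qed
\end{remark}

\subsection{Organization}
Notation, standard facts and one lemma are collected in \S\ref{sec:prelim}. The main theorem is proved in \S\ref{sec:quotients}, and its categorical consequences in \S\ref{sec:subcategories}.

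\section{Preliminaries}\label{sec:prelim}

The field $\kk$ is arbitrary. Algebras and modules are finite dimensional, and modules are left modules. We write $\Delta(d)=d_1\ot d_2$ and $A^+=\ker\varepsilon$, and $\star$ denotes convolution.

\subsection{Hopf algebras}\label{sec:hopf}
Let $A$ be a Hopf algebra. By the theorem of Larson and Sweedler, $A$ is a Frobenius algebra \cite[Theorem 2.1.3]{M}, so it is injective as a module over itself. Hence any algebra $E$ containing $A$ as a subalgebra admits a \emph{retraction}, by which we mean a left $A$-linear map
\begin{equation}\label{retraction}
\lambda:E\to A\quad\text{with}\quad\lambda(1)=1.
\end{equation}

For $A$-modules $X$ and $Y$, the space $\Hom_\kk(X,Y)$ is an $A$-module under $(d\cdot f)(x)=d_1f(S(d_2)x)$, and we have $(d_1\cdot f)(d_2x)=df(x)$. These formulas show that the evaluation map $\Hom_\kk(X,Y)\ot X\to Y$ is $A$-linear. They also show that $f$ is linear over a Hopf subalgebra $A'$ if and only if $d\cdot f=\varepsilon(d)f$ for all $d\in A'$. A Hopf ideal that annihilates $X$ and $Y$ annihilates $X\ot Y$ and $\Hom_\kk(X,Y)$ as well.

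\subsection{Finite group schemes}\label{sec:groups}
Let $\OO(G)$ be the coordinate algebra of a finite group scheme $G$, and $\kk[G]=\OO(G)^*$ its group algebra. The first is commutative and the second is cocommutative. We use the following standard dictionary \cite[Chapters 2, 15, 16]{W}.

Each Hopf ideal of $\OO(G)$ is the kernel of the restriction map $q_K:\OO(G)\to\OO(K)$ for a unique subgroup scheme $K$. For normal $K$, this kernel is generated by $\OO(G/K)^+$. Each Hopf subalgebra of $\OO(G)$ equals $\OO(G/H)$ for a unique normal subgroup scheme $H$. Dually, each Hopf ideal of $\kk[G]$ is the kernel $\kk[G]\kk[H]^+$ of the projection $\pi_H:\kk[G]\to\kk[G/H]$ for a unique normal $H$.

The coadjoint action of $\kk[G]$ on $\OO(G)$ is defined by $\langle u\act b,w\rangle=\langle b,S(u_1)wu_2\rangle$. A subgroup scheme $K$ is normal exactly when $\ker q_K$ is stable under this action. In that case $\act$ descends to $\OO(K)$, and a subgroup scheme $H$ commutes with $K$ exactly when $v\act a=\varepsilon(v)a$ for all $v\in\kk[H]$ and $a\in\OO(K)$.

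\subsection{The Drinfeld double and its modules}\label{sec:double}
The Hopf algebra $D(G)$ has underlying space $\OO(G)\ot\kk[G]$, and contains $\OO(G)^{\cop}$ and $\kk[G]$ as Hopf subalgebras. The element $b\ot u$ is the product $bu$, and
\begin{equation}\label{cross}
ub=(u_1\act b)u_2,\quad\text{or equivalently}\quad u\act b=u_1bS(u_2).
\end{equation}
The map
$$\pr:D(G)\to\kk[G],\qquad bu\mapsto\varepsilon(b)u,$$
is a surjective Hopf algebra map. For normal $K$, the space $(\ker q_K)\ot\kk[G]$ is a Hopf ideal of $D(G)$. We denote the quotient by $D_K=\OO(K)\ot\kk[G]$; the rules \eqref{cross} hold in it too.

For $D(G)$-modules $X$ and $Y$, put $[X,Y]:=\Hom_{\OO(G)}(X,Y)$.

\begin{lemma}\label{key}
The space $[X,Y]$ is a $D(G)$-submodule of $\Hom_\kk(X,Y)$. An ideal $I\subseteq D(G)$ with $\pr(I)=\ker\pi_H$ annihilates it if and only if every $\OO(G)$-linear map $X\to Y$ is $\kk[H]$-linear.
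\end{lemma}

\begin{proof}
By \S\ref{sec:hopf}, $[X,Y]$ is the space of $\OO(G)$-invariants in $\Hom_\kk(X,Y)$. By \eqref{cross} we have $bu=u_1(S(u_2)\act b)$, so $b\cdot(u\cdot f)=\varepsilon(b)\,u\cdot f$ for $f\in[X,Y]$. Thus $[X,Y]$ is a submodule on which $D(G)$ acts through $\pr$. It follows that $I$ annihilates $[X,Y]$ if and only if $\kk[H]^+$ does, which means that all its elements are $\kk[H]$-linear.
\end{proof}

\section{Hopf quotients of $D(G)$}\label{sec:quotients}

Following \cite{AG}, we call $(D,\varphi)$ a \emph{Hopf quotient pair} if $\varphi:D(G)\to D$ is a surjective Hopf algebra map. Two pairs are \emph{equivalent} if they differ by a Hopf algebra isomorphism of the targets, that is, if they have the same kernel.

A \emph{triple} $(K,H,B)$ consists of commuting normal subgroup schemes $K,H\subseteq G$ and a Hopf algebra map $B:\kk[H]\to\OO(K)$ satisfying
\begin{equation}\label{equivariance}
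u\act B(v)=B(u_1vS(u_2))\qquad(u\in\kk[G],\ v\in\kk[H]).
\end{equation}
Since $\kk[H]$ is cocommutative, Hopf algebra maps from it to $\OO(K)$ and to $\OO(K)^{\cop}$ are the same thing.

\subsection{Construction}
Fix a triple. Let $W\subseteq D_K$ be the space of elements $r_v:=B(v)-v$, $v\in\kk[H]$, and let $J$ be the ideal it generates. Define
$$D(K,H,B):=D_K/J,$$
and let $\theta:D(G)\to D(K,H,B)$ be the projection. Thus, for any linear section $\mu$ of $q_K$,
\begin{equation}\label{kernel}
\ker\theta\ \text{ is generated by }\ \OO(G/K)^+\ \text{ and }\ \{\mu(B(v))-v\mid v\in\kk[H]\}.
\end{equation}

\begin{proposition}\label{construction}
The pair $(D(K,H,B),\theta)$ is a Hopf quotient pair, with the following properties.
\begin{enumerate}
\item As a vector space, $D(K,H,B)=\OO(K)\ot_{\kk[H]}\kk[G]$, where $\kk[H]$ acts on $\OO(K)$ by multiplication through $B$.
\item We have $\ker\theta\cap\OO(G)=\ker q_K$, so that $\OO(K)\subseteq D(K,H,B)$. Moreover, $\pr(\ker\theta)=\ker\pi_H$ and $\theta|_{\kk[H]}=B$. In particular, $\ker\theta$ determines the triple.
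\end{enumerate}
\end{proposition}

\begin{proof}
We have
$$\Delta(r_v)=r_{v_1}\ot B(v_2)+v_1\ot r_{v_2},\qquad\varepsilon(r_v)=0,\qquad S(r_v)=r_{S(v)},$$
so $J$ is a Hopf ideal.

(1) The algebra $\OO(K)$ is commutative, and it commutes with $\kk[H]$ in $D_K$ because $H$ commutes with $K$. Hence it commutes with $W$. For $u\in\kk[G]$ and $r\in W$, \eqref{cross} and \eqref{equivariance} give $u_1rS(u_2)\in W$, so $ur=(u_1rS(u_2))u_3\in W\kk[G]$. Therefore
$$J=\OO(K)\kk[G]\,W\,\OO(K)\kk[G]=\OO(K)\,W\,\kk[G].$$
This is the span of the elements $aB(v)\ot u-a\ot vu$, which are the defining relations of the tensor product over $\kk[H]$.

(2) Take a retraction $\lambda:\kk[G]\to\kk[H]$ as in \eqref{retraction}. By (1), the map $a\ot u\mapsto aB(\lambda(u))$ is well defined on $D(K,H,B)$. It is a left inverse of $\OO(K)\to D(K,H,B)$, which proves the first assertion. By \eqref{kernel}, the ideal $\pr(\ker\theta)$ is generated by the elements $\varepsilon(v)-v$, so it equals $\ker\pi_H$. Finally, $\theta(v)=B(v)$ by definition.
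\end{proof}

\subsection{Classification}

\begin{theorem}\label{classification}
Every Hopf quotient pair of $D(G)$ is equivalent to $(D(K,H,B),\theta)$ for exactly one triple $(K,H,B)$.
\end{theorem}

\begin{proof}
Uniqueness is Proposition \ref{construction}(2). Let $(D,\varphi)$ be a Hopf quotient pair with kernel $I$. Then $I\cap\OO(G)$ and $\pr(I)$ are Hopf ideals of $\OO(G)$ and $\kk[G]$, so
$$I\cap\OO(G)=\ker q_K,\qquad\pr(I)=\ker\pi_H$$
for a subgroup scheme $K$ and a normal subgroup scheme $H$. By \eqref{cross}, $I\cap\OO(G)$ is stable under $\act$, so $K$ is normal too. Thus $\varphi$ factors through $D_K$, and identifies $\OO(K)^{\cop}$ with a Hopf subalgebra of $D$. Regard $D$ as a $D(G)$-module by left multiplication, and choose a retraction $\lambda:D\to\OO(K)\subseteq D$ as in \eqref{retraction}.

\medskip
\noindent\textbf{Claim 1.} The map $B:=\varphi|_{\kk[H]}$ takes values in $\OO(K)$, and $(K,H,B)$ is a triple.

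\smallskip
The Hopf ideal $I$ annihilates $D$, hence also $[D,D]$. By Lemma \ref{key}, the map $\lambda\in[D,D]$ is $\kk[H]$-linear. So for $v\in\kk[H]$,
$$\varphi(v)=\varphi(v)\lambda(1)=\lambda(\varphi(v))\in\OO(K).$$
Next, \eqref{cross} gives $u\act a=\varphi(u_1)\,a\,\varphi(S(u_2))$ for $u\in\kk[G]$ and $a\in\OO(K)$. For $a=B(v)$ this is \eqref{equivariance}. For $u\in\kk[H]$ all three factors lie in the commutative algebra $\OO(K)$, so $u\act a=\varepsilon(u)a$, and $H$ commutes with $K$. This proves the claim.

\medskip
Let $\theta$ be the quotient map of this triple. Since $\varphi(v)=B(v)$, we have $\ker\theta\subseteq I$.

\medskip
\noindent\textbf{Claim 2.} The ideal $I$ annihilates the $D(G)$-module $Y:=D(K,H,B)$.

\smallskip
Each $v\in\kk[H]$ acts on both $D$ and $Y$ as $B(v)\in\OO(K)$, so every $\OO(G)$-linear map $D\to Y$ is $\kk[H]$-linear. By Lemma \ref{key}, $I$ annihilates $[D,Y]$, hence also $[D,Y]\ot D$. The evaluation map
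$$[D,Y]\ot D\to Y$$
is $D(G)$-linear. It is surjective, because any $y\in Y$ is the value at $1$ of the $\OO(G)$-linear map $d\mapsto\lambda(d)y$. This proves the claim.

\medskip
The annihilator of $Y$ is $\ker\theta$, so $I=\ker\theta$.
\end{proof}

\subsection{The crossed product form of $D(K,H,B)$}
Fix a triple and write $\pi=\pi_H$. Since $\kk[H]$ acts trivially on $\OO(K)$, the rule $\pi(u)\cdot a:=u\act a$ defines an action of $\kk[G/H]$ on $\OO(K)$.

To define $\sigma$ and $\tau$ as in \cite{AG}, we recall the standard decomposition of $\kk[G]$ over $\kk[H]$. This extension is cleft \cite[Theorem 2.2]{S}: there is a convolution invertible linear map $\gamma:\kk[G/H]\to\kk[G]$ with $\gamma(1)=1$, $\varepsilon\gamma=\varepsilon$ and
\begin{equation}\label{colinear}
\gamma(x)_1\ot\pi(\gamma(x)_2)=\gamma(x_1)\ot x_2.
\end{equation}
Fix any such $\gamma$, and note that $\pi\gamma=\id$. As for every cleft extension \cite[\S7.2]{M}, the maps
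$$\eta:=\id\star(\gamma^{-1}\pi),\qquad\overline\sigma(x,y):=\gamma(x_1)\gamma(y_1)\gamma^{-1}(x_2y_2)$$
take values in $\kk[H]$, and
\begin{equation}\label{normalbasis}
\kk[H]\ot\kk[G/H]\to\kk[G],\qquad v\ot x\mapsto v\gamma(x),
\end{equation}
is bijective. The convolution inverse $\eta^{-1}=(\gamma\pi)\star S$ also takes values in $\kk[H]$, since by finite dimensionality it is a convolution polynomial in $\eta$. Put
$$\overline\tau(x):=\Delta\big(\eta^{-1}(\gamma(x)_1)\big)\big(\eta(\gamma(x)_2)\ot\eta(\gamma(x)_3)\big),\qquad\sigma:=B\overline\sigma,\qquad\tau:=(B\ot B)\overline\tau.$$
We write $\tau(x)=\tau(x)^1\ot\tau(x)^2$, and denote by $a\#x$ the class of $a\gamma(x)\in D_K$ in $D(K,H,B)$.

\begin{theorem}\label{formulas}
We have $D(K,H,B)=\OO(K)^{\cop}\#^\tau_\sigma\kk[G/H]$, in the following sense.
\begin{enumerate}
\item The map $\OO(K)\ot\kk[G/H]\to D(K,H,B)$, $a\ot x\mapsto a\#x$, is bijective. In particular, $\dim D(K,H,B)=|K|[G:H]$.
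\item The quotient map is given by $\theta(bu)=q_K(b)B(\eta(u_1))\#\pi(u_2)$.
\item The unit is $1\#1$, the counit is $\varepsilon\ot\varepsilon$, and
\begin{align*}
(a\#x)(a'\#y)&=a(x_1\cdot a')\sigma(x_2,y_1)\#x_3y_2,\\
\Delta(a\#x)&=\big(a_2\tau(x_1)^1\#x_2\big)\ot\big(a_1\tau(x_1)^2\#x_3\big),\\
S(a\#x)&=\big(B\eta S\gamma(x_1)\#S(x_2)\big)\big(S(a)\#1\big).
\end{align*}
\item The maps $a\mapsto a\#1$ and $\overline\pi:a\#x\mapsto\varepsilon(a)x$ form an exact sequence of Hopf algebras
$$\kk\to\OO(K)^{\cop}\to D(K,H,B)\xrightarrow{\ \overline\pi\ }\kk[G/H]\to\kk.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply $\OO(K)\ot_{\kk[H]}-$ to \eqref{normalbasis} and use Proposition \ref{construction}(1).

(2) By the definition of $\eta$, we have $u=\eta(u_1)\gamma\pi(u_2)$. Multiply by $b$ and apply $\theta$.

(3) The unit and counit are clear. By \eqref{cross}, \eqref{colinear} and cocommutativity, we have in $D_K$
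$$a\gamma(x)\,a'\gamma(y)=a(x_1\cdot a')\gamma(x_2)\gamma(y)=a(x_1\cdot a')\,\overline\sigma(x_2,y_1)\,\gamma(x_3y_2).$$
Modulo $J$, this is the product formula.

For the coproduct, apply $\Delta$ to $\gamma\pi(u)=\eta^{-1}(u_1)u_2$, and expand both legs of $\Delta(u_2)$ by means of $\id=\eta\star(\gamma\pi)$. By cocommutativity, the result is
$$\Delta(\gamma\pi(u))=\Delta(\eta^{-1}(u_1))\big(\eta(u_2)\ot\eta(u_3)\big)\big(\gamma\pi(u_4)\ot\gamma\pi(u_5)\big).$$
For $u=\gamma(x)$, \eqref{colinear} turns this into $\Delta(\gamma(x))=\overline\tau(x_1)(\gamma(x_2)\ot\gamma(x_3))$. Now multiply on the left by $a_2\ot a_1$ and pass to the quotient.

Finally, $S(a\#x)=\theta(S\gamma(x))(S(a)\#1)$, and $\theta(S\gamma(x))=B\eta S\gamma(x_1)\#S(x_2)$ by (2) and \eqref{colinear}.

(4) By Proposition \ref{construction}(2), the Hopf algebra map $\pi\circ\pr$ factors through $\theta$, and the induced map is $\overline\pi$. By (1), its kernel is $\OO(K)^+D(K,H,B)$. By \eqref{colinear}, $(\id\ot\overline\pi)\Delta(a\#x)=(a\#x_1)\ot x_2$, so its space of coinvariants is $\OO(K)\#1$.
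\end{proof}

Theorems \ref{classification} and \ref{formulas}, together with \eqref{kernel}, give \cite[Theorems 3.5 and 3.9]{AG}. The one difference is that the antipode is stated there as $S(a\#x)=(1\#S(x))(S(a)\#1)$. The next example shows that the factor $B\eta S\gamma(x_1)$ cannot be dropped. Since the bialgebra structure determines the antipode, this does not affect the classification.

\begin{example}\label{antipode}
Suppose that $\operatorname{char}\kk\ne2$. Let $G=\langle g\rangle$ be cyclic of order $4$, let $K=H=\langle g^2\rangle$, and let $B(g^2)=\chi$ be the nontrivial character of $K$. Put $x=\pi(g)$ and $\gamma(x)=g$. Then $1\#x=\theta(g)$, so $S(1\#x)=\theta(g^3)=\chi\#x$, whereas $1\#S(x)=1\#x$. \qed
\end{example}

\section{Tensor subcategories of $\ZZ(G)$}\label{sec:subcategories}

A \emph{tensor subcategory} is a full subcategory that contains the unit object and is closed under finite direct sums, subquotients, tensor products and duals. Through $\theta$, the category $\ZZ(K,H,B):=\Rep(D(K,H,B))$ is a tensor subcategory of $\ZZ(G)$.

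In this section we regard $B$ as an element of $\OO(H)\ot\OO(K)$, that is, as a function $B(h,k)$ on $H\times K$, where points have values in arbitrary commutative $\kk$-algebras. The conditions on $B$ say that it is a bicharacter $H\times K\to\mathbb G_m$ invariant under simultaneous conjugation by $G$. Hence $(H,K,\overline B)$ is again a triple, where
$$\overline B(k,h):=B(h,k)^{-1}.$$
As a map $\kk[K]\to\OO(H)$, we have $\overline B=B^*\circ S$.

\subsection{Classification and inclusions}

\begin{theorem}\label{subcategories}
Every tensor subcategory of $\ZZ(G)$ equals $\ZZ(K,H,B)$ for exactly one triple. Moreover, $\ZZ(K',H',B')\subseteq\ZZ(K,H,B)$ if and only if $K'\subseteq K$, $H\subseteq H'$ and $B'=B$ on $H\times K'$.
\end{theorem}

\begin{proof}
We recall why tensor subcategories correspond to Hopf ideals. Let $I$ be the common annihilator of the objects of a tensor subcategory $\mathscr C$. The module $Y=D(G)/I$ embeds in a finite direct sum of objects of $\mathscr C$, so $\mathscr C=\Rep(D(G)/I)$. Since $I$ annihilates $\kk$, $Y\ot Y$ and $Y^*$, it is a Hopf ideal. Theorem \ref{classification} now gives the first assertion.

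The inclusion of categories means that $\ker\theta\subseteq\ker\theta'$. By Proposition \ref{construction}(2), this forces $K'\subseteq K$ and $H\subseteq H'$. Given these two conditions, $\theta'$ factors through $D_K$ and sends $r_v$ to $B(v)|_{K'}-B'(v)\in\OO(K')$. So it kills $\ker\theta$ exactly when $B'=B$ on $H\times K'$.
\end{proof}

\subsection{M\"uger centralizers}
Let $\{e_i\}$ and $\{e^i\}$ be dual bases of $\kk[G]$ and $\OO(G)$. The braiding of $\ZZ(G)$ comes from the $R$-matrix $R=\sum_ie_i\ot e^i$, whose inverse is $\sum_iS(e_i)\ot e^i$. Each $D(K,H,B)$ inherits the quasitriangular ribbon structure of $D(G)$ through $\theta$. The \emph{centralizer} of a tensor subcategory $\mathscr C$ is the tensor subcategory of objects whose double braiding with every object of $\mathscr C$ is the identity.

\begin{theorem}\label{centralizer}
The centralizer of $\ZZ(K,H,B)$ in $\ZZ(G)$ is $\ZZ(H,K,\overline B)$.
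\end{theorem}

\begin{proof}
Testing on regular modules as in \cite{AG}, we see that $\ZZ(K',H',B')$ lies in the centralizer if and only if $(\theta\ot\theta')(R_{21}R)=1\ot1$. Rewrite this as $(\theta\ot\theta')(R)=(\theta\ot\theta')(R_{21}^{-1})$, that is,
\begin{equation}\label{twosides}
\sum_i\theta(e_i)\ot q_{K'}(e^i)=\sum_iq_K(e^i)\ot\theta'(S(e_i)).
\end{equation}
The left side is the tensor of the linear map $\theta|_{\kk[K']}$, and the right side is that of $\theta'S|_{\kk[K]}$.

If \eqref{twosides} holds, then both sides lie in $\OO(K)\ot\OO(K')$, so $\theta(\kk[K'])\subseteq\OO(K)$. Applying $\overline\pi$ gives $\pi_H|_{\kk[K']}=\varepsilon$, that is, $K'\subseteq H$. In the same way, $K\subseteq H'$. Whenever these two inclusions hold, the two sides of \eqref{twosides} are the functions $B(k',k)$ and $B'(k,k')^{-1}$ of $(k,k')\in K\times K'$.

Thus \eqref{twosides} holds if and only if $K'\subseteq H$, $K\subseteq H'$ and $B'=\overline B$ on $K\times K'$. By Theorem \ref{subcategories}, the centralizer and $\ZZ(H,K,\overline B)$ contain the same tensor subcategories, so they are equal.
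\end{proof}

The criteria of \cite[Corollary 4.6]{AG} now follow as they do for finite groups in \cite[\S4]{NNW}.

\begin{corollary}
Let $\ZZ=\ZZ(K,H,B)$, and let $N^\vee$ be the Cartier dual of the commutative group scheme $N=K\cap H$.
\begin{enumerate}
\item $\ZZ$ is symmetric if and only if $K\subseteq H$ and $B=\overline B$ on $K\times K$.
\item $\ZZ$ is Lagrangian (equal to its centralizer) if and only if $K=H$ and $B=\overline B$.
\item $\ZZ$ is non-degenerate if and only if $HK=G$ and the homomorphism $\beta:N\to N^\vee$, $\beta(l)(n)=B(n,l)B(l,n)$, is an isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are immediate from Theorems \ref{subcategories} and \ref{centralizer}.

(3) The subgroup scheme $L=\ker\beta$ is normal in $G$ and commutes with $HK$. The multiplication map $H\times K\to HK$ has kernel $\{(n,n^{-1})\mid n\in N\}$, so $C(hk,l):=B(h,l)\overline B(k,l)$ is a well defined invariant bicharacter on $HK\times L$.

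By Theorem \ref{subcategories}, a category $\ZZ(K',H',B')$ lies in both $\ZZ$ and $\ZZ(H,K,\overline B)$ if and only if $K'\subseteq N$, $HK\subseteq H'$, $B'=B$ on $H\times K'$, and $B'=\overline B$ on $K\times K'$. Comparing the last two conditions on $N\times K'$ gives $K'\subseteq L$, so the four conditions amount to $\ZZ(K',H',B')\subseteq\ZZ(L,HK,C)$. Hence the M\"uger center of $\ZZ$ is $\ZZ(L,HK,C)$. It equals the trivial subcategory $\ZZ(1,G,1)$ if and only if $HK=G$ and $L=1$. Since $|N|=|N^\vee|$, the latter means that $\beta$ is an isomorphism.
\end{proof}

\end{document}
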